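\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\medskip}

\def\one{{\mathbf 1}}
\def\AA{{\cal A}}
\def\CC{{\cal C}}
\def\EE{{\cal E}}
\def\KK{{\cal K}}
\def\E{{\sf E}}
\def\T{^{\sf T}}

\begin{document}
\begin{center}
{\Large\bf Determining a Graph\\[6pt]by Observing a Single Node\\[6pt]of a
Spin System}\\[12mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A spin system runs in equilibrium on an unknown connected graph, and
one node is observed. It is shown that for several standard systems
this determines the whole graph. It does so for Glauber dynamics on
proper $q$-colorings, and for the $q$-state Potts model at every
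finite temperature, if $q$ exceeds twice the maximum degree. For the
ferromagnetic $\phi^4$ model it determines any locally finite graph,
together with all coupling constants. For the interchange process it
determines the graph apart from two explicit kinds of symmetric
pieces, both of which can hide edges. This answers two questions of
Benjamini and Lov\'asz.

The proofs extend the observed part of the system step by step. For
colorings, the key fact is a new parity criterion for two graphs to be
isomorphic.
\end{abstract}

\section{Introduction}

A single spin in a large system feels only its neighbors. But these
feel their own neighbors, and so on, so the history of one spin
depends on the entire graph. How much of the graph can be read from
this history?

Benjamini and Lov\'asz \cite{BL} raised this problem for stationary
spin systems. As a first step they designed a process on a map whose
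local behavior reveals the genus. For standard processes they left two
specific questions. Does Glauber dynamics on colorings, observed
locally, give information about the chromatic number or the maximum
degree? Does the interchange process, observed at one node, determine
the graph?

The interchange problem was posed again by Benjamini, Kozma, Lov\'asz,
Romik and Tardos \cite{BKLRT}, who showed that the returns of one
random walk reveal some eigenvalues but do not determine even a tree.
Benjamini, Helman Tov and Zhukovskii \cite{BHZ} proved that one node
of the noisy voter model distinguishes almost all pairs of graphs.
The graph can be recovered from richer data: from the trajectories of
all spins \cite{BGS,GMM}, or from the colors seen along a random walk,
if the $n$ nodes are colored at random with many more than $n^{4/3}$
colors \cite{Ng}. There are also identification results for quantum
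systems \cite{BM,CCH} and nonlinear networks \cite{VH} with few
accessible sites, in which the observer may act on the system.

We show that passive observation of one node often determines
everything. Our main results need no genericity assumption: all edges
may carry the same interaction, and the graph may be highly regular.

The proofs have an algebraic and a combinatorial part. In the
algebraic part we consider the operators generated by the dynamics and
the observed spin. Some of these turn out to be multiplications by new
functions of the state. Such a function can be treated as if it were
observed, and the argument can be repeated one step farther from the
observer.

For colorings this method stops short of the goal, because it does not
separate nodes that have the same relation to the rest of the graph.
What it yields is a signed measure on the bijections between two
candidate graphs. In the combinatorial part we show that such a
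measure exists only if the graphs are isomorphic
(Theorem~\ref{PARITY}).

After some definitions, the results are stated in
subsection~\ref{MAIN}. Sections~\ref{VISIBLE} and \ref{SWAPS} contain
the two tools, and Sections~\ref{PFPOTTS}--\ref{PFINTER} the proofs.
The last section discusses observation time and open problems.

\subsection{Graphs and local observation}

Our processes live on connected simple graphs $G=(V,E)$ with a {\it
root} $o$. The graphs are finite, except in Theorem~\ref{PHI}. A state
assigns a value to each node, and the process $(X_t)_{t\ge0}$ is
stationary. Two processes, on $(G,o)$ and $(G',o')$, are {\it
indistinguishable} if $(X_t(o))$ and $(X'_t(o'))$ have the same
finite-dimensional distributions. On finite graphs all our processes
are ergodic, so these distributions are almost surely determined by
one infinite trajectory at the root.

A set $M\subseteq V$ is a {\it module} if every node outside $M$ is
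adjacent to all or none of $M$. A {\it ladder} is a pair of disjoint
sets $X,Y\subseteq V\setminus\{o\}$, its {\it sides}, with
$|X|=|Y|\ge2$, such that either the edges or the non-edges between $X$
and $Y$ form a perfect matching, and every other node is adjacent to
all or none of $X$, and to all or none of $Y$.

\subsection{Main results: three standard processes}\label{MAIN}

\subsubsection{Colorings and the Potts model.}

Fix an integer $q$ and a real number $\lambda\ge0$. For each node $v$
and each of the $q$ colors, a proposal to give $v$ this color arrives
at rate $1$. If it would increase the number of monochromatic edges by
$k$, it is accepted with probability $\min(1,\lambda^k)$. For
$\lambda>0$ this is Glauber dynamics, in Metropolis form, for the
Potts model. For $\lambda=0$ the states are the proper colorings, and
exactly the legal proposals are accepted; this is the chain in
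\cite[Example 4]{BL}. For $\lambda=1$ there is no interaction.

\begin{theorem}\label{POTTS}
Let $G$ and $G'$ have maximum degree at most $\Delta$, let
$q>2\Delta$, and let $\lambda\ne1$. If the two coloring processes are
indistinguishable, then $(G,o)$ and $(G',o')$ are isomorphic.
\end{theorem}

In particular, the chromatic number and the maximum degree are
determined exactly.

\subsubsection{Anharmonic ferromagnets.}

Fix a real polynomial $p$ of odd degree $k\ge3$ with positive leading
coefficient. Let $Q$ be a symmetric $V\times V$ matrix whose
off-diagonal entries are negative on the edges and $0$ elsewhere.
Real spins evolve by the Langevin equations
\begin{equation}\label{SDE}
dX_t(u)=-\bigl(p(X_t(u))+(QX_t)(u)\bigr)\,dt+\sqrt2\,dB_t(u),
\end{equation}
with independent Brownian motions $B(u)$. The choice $p(t)=t^3$ gives
the $\phi^4$ model, the continuous-spin version of the Ising model.

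The graph may be infinite, provided it is locally finite. We allow any
stationary solution for which every spin has finite moments of all
orders, and every finite set of spins has a joint density. On a finite
graph, the Gibbs measure gives such a solution.

\begin{theorem}\label{PHI}
If the processes with matrices $Q$ and $Q'$ are indistinguishable,
then there is an isomorphism from $(G,o)$ to $(G',o')$ that carries
$Q$ to $Q'$.
\end{theorem}

The condition $k\ge3$ is necessary. If $p(t)=t$ and $Q$ is the
Laplacian of a finite graph, then the process is Gaussian, and its law
at $o$ depends only on the spectral measure of $Q$ at $o$. This is the
same for all strongly regular graphs with given parameters.

\subsubsection{The interchange process.}

Particles labeled $1,\dots,|V|$ occupy the nodes, one each. The two
particles on each edge change places at rate $1$. We see the label at
the root. Call a pair of nodes {\it concealed} if it lies in a module
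not containing $o$, or in one side of a ladder.

\begin{theorem}\label{INTER}
If the interchange processes on $G$ and $G'$ are indistinguishable,
then there is a bijection $V\to V'$ that preserves the root, and
preserves adjacency and non-adjacency for all pairs that are not
concealed in $G$. So a graph without concealed pairs is determined
among all graphs. Every bipartite graph is determined among bipartite
graphs.
\end{theorem}

Neither exception can be omitted.

\begin{example}
Let $M$ be a module with $o\notin M$. If we forget how the particles
in $M$ are arranged within $M$, we get a Markov chain whose rates do
not involve the edges inside $M$. So these edges have no effect on the
observations.
\end{example}

\begin{example}
Take a path $u',u,o,v,v'$. Adding the edge $u'v'$ gives a pentagon,
and adding $uv$ instead gives a triangle with two pendant edges.
Neither graph has a module other than $V$ with more than one node.
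Both have the automorphism $(uv)(u'v')$. If we identify states that
differ by it, then exchanges along $uv$ and along $u'v'$ have the same
effect. So the two processes are indistinguishable.
\end{example}

\section{Properties of indistinguishable processes}\label{VISIBLE}

Fix two indistinguishable processes, with state spaces
$\Omega,\Omega'$ and stationary distributions $\pi,\pi'$. We treat
them simultaneously, on the disjoint union $\Omega\cup\Omega'$.

\subsection{Visible functions}

For finite chains we work with all real functions on
$\Omega\cup\Omega'$. For (\ref{SDE}) we work with those that are
polynomials in finitely many spins on each of the two parts. Let $L$
act on each part as the generator of the corresponding process. We
identify a function with the operator of multiplication by it. Let
$\AA$ be the algebra generated by $L$ and the functions of the value
at the root (polynomials, in the case of (\ref{SDE})).

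\begin{lemma}\label{TRANSFER}
For every $A\in\AA$ we have $\pi(A\one)=\pi'(A\one)$.
\end{lemma}

\begin{proof}
If $f_0,\dots,f_r$ are functions of the value at the root, then
\[
\E\bigl(f_0(X_0)f_1(X_{s_1})\cdots f_r(X_{s_1+\dots+s_r})\bigr)
\]
is the same for both processes. By Dynkin's formula, its right
derivative at $s_r=0$ is the corresponding expression for the
functions $f_0,\dots,f_{r-2},f_{r-1}Lf_r$. (For (\ref{SDE}) this
follows from It\^o's formula: by stationarity and the moment
assumption, $f(X_t)$ is continuous in $L^2$ for every polynomial $f$.)
Repeating this, we arrive at $\pi(f_0Lf_1L\cdots Lf_r\one)$. The
operators $f_0Lf_1\cdots Lf_r$ span $\AA$.
\end{proof}

A function is {\it visible} if it belongs to $\AA$, and a set of
states is visible if its indicator is. Lemma~\ref{TRANSFER}, applied
to $f^2$, shows that {\it a visible function $f$ which vanishes on one
of $\Omega,\Omega'$ vanishes on the other.} For finite chains the
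visible sets form a Boolean algebra, a function is visible exactly
when its level sets are, and every nonempty visible set meets both
$\Omega$ and $\Omega'$. A function given only on a visible set is
extended by $0$.

\subsection{Round trips}

In this subsection the chains are finite, irreducible and reversible.
Let $\psi=\sqrt\pi$ and $\psi'=\sqrt{\pi'}$. Conjugation by the
diagonal matrix with these entries fixes all functions, and turns $L$
into a symmetric matrix $S$ with
\[
S(x,y)^2=L(x,y)L(y,x)\qquad(x\ne y).
\]
For finite chains we use this form of $\AA$ from now on. It is closed
under transposition. If $A$ and $A'$ are the two blocks of an element
of $\AA$, then Lemma~\ref{TRANSFER} says that
$\psi\T A\psi={\psi'}\T A'\psi'$. Distinct states $x,y$ are {\it
neighbors} if $S(x,y)>0$. For sets $B,C$ of states, put
$S_{B,C}=\one_BS\one_C$.

\begin{lemma}\label{TRIP}
Let $B$ and $C$ be disjoint visible sets such that every state in $C$
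has at most one neighbor in $B$. If $g$ is visible, then so is the
function $x\mapsto\sum_{y\in C}S(x,y)^2g(y)$ on $B$.
\end{lemma}

\begin{proof}
A trip from $B$ to $C$ and back in two steps ends where it began. So
the matrix $S_{B,C}\,g\,S_{C,B}\in\AA$ is diagonal, with the stated
entries.
\end{proof}

The next lemma is a form of the classical description of equivalent
hidden Markov chains (see \cite{IAK}).

\begin{lemma}\label{INTERTWINE}
There is an $\Omega'\times\Omega$ matrix $Z$ such that $Z\psi=\psi'$,
and $ZA=A'Z$ for the two blocks $A,A'$ of every element of $\AA$.
\end{lemma}

\begin{proof}
Lemma~\ref{TRANSFER}, applied to $A\T A$, gives $|A\psi|=|A'\psi'|$.
So $A\psi\mapsto A'\psi'$ is a well defined linear map on the subspace
of all vectors $A\psi$. This subspace is invariant under all the
matrices $A$, and hence so is its orthogonal complement. Extend the
map by $0$ on the complement.
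\end{proof}

As a first illustration, consider the Ising model with positive
couplings $J_{uv}$ on the edges and positive fields $b_u$. In its
heat-bath dynamics the spin $x_u=\pm1$ flips at rate
$e^{-x_uh_u}/(2\cosh h_u)$, where $h_u=b_u+\sum_vJ_{uv}x_v$.

\begin{prop}\label{ISING}
Two indistinguishable Ising processes of this kind give the same
probability to the state in which all spins are $+1$.
\end{prop}

\begin{proof}
Let $B_r$ be the set of states in which all spins within distance $r$
of the root are $+1$. The sets $B_{-1}=\Omega\cup\Omega'$ and $B_0$
are visible. If $B_{r-1}$ and $B_r$ are visible, then
Lemma~\ref{TRIP}, with $B=B_r$ and $C=B_{r-1}\setminus B_r$, shows
that $\sum_u(2\cosh h_u)^{-2}$ is visible on $B_r$, where $u$ runs
over the nodes at distance $r$. In each of the two graphs, this
function is minimal exactly on $B_{r+1}$. The two minima agree,
since every nonempty level set meets both state spaces. So $B_{r+1}$
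is visible. Now apply Lemma~\ref{TRANSFER} for large $r$.
\end{proof}

If all couplings equal $J$ and all fields equal $b$, then the
reciprocal of this probability is
$\sum_{T\subseteq V}e^{-2J|\partial T|-2b|T|}$, where $\partial T$ is
the set of edges leaving $T$. When $e^J$ and $e^b$ are algebraically
independent, one spin therefore determines the number of sets $T$ with
any given $|T|$ and $|\partial T|$. This includes the degree sequence,
the size of a maximum cut, and the edge expansion.

\section{A parity criterion for isomorphism}\label{SWAPS}

Let $H$ and $H'$ be graphs, not necessarily connected, on sets $V$ and
$V'$ of the same size $n$. Write $H(uv)=1$ for edges and $H(uv)=0$ for
non-edges. A pair $uv$ is a {\it defect} of a bijection
$\varphi:V\to V'$ if $H(uv)\ne H'(\varphi(u)\varphi(v))$. To {\it swap}
this defect is to pass to $\varphi\circ(uv)$, of which $uv$ is again a
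defect. These moves define the {\it swap graph} on the set of
bijections. (It is the union of two friends-and-strangers graphs in
the sense of \cite{DK}.) Any identification of $V$ with $V'$ gives the
bijections signs. A component of the swap graph is {\it unbalanced} if
the sum of the signs in it is not $0$.

An isomorphism forms a component by itself, which is unbalanced. The
converse is the following.

\begin{theorem}\label{PARITY}
If the swap graph has an unbalanced component $\KK$, then $H$ and $H'$
are isomorphic. The isomorphism can be chosen to agree with the
members of $\KK$ at every node that lies in no defect of any member of
$\KK$.
\end{theorem}

We use two classical results.

\smallskip

(K) (Kelly \cite{Ke}; see also \cite{BH}.) Suppose that $H$ is
disconnected, $n\ge3$, and the graphs $H-v$ $(v\in V)$ have the same
isomorphism types, with multiplicities, as the graphs $H'-v'$
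$(v'\in V')$. Then $H\cong H'$.

\smallskip

(G) (Gallai \cite{Ga}.) Suppose that $n\ge2$ and that $H$ and its
complement are connected. Then the maximal modules different from $V$
partition $V$. Any two edges that run between parts of this partition
are linked by a sequence of edges in which consecutive terms have the
form $uv,uw$, with $vw$ a non-edge. Moreover, $H$ has an induced path
on four nodes from four different parts. (For the last statement,
choose one node from each part. They induce a connected graph with
connected complement, and by \cite{Se} this contains such a path.)

\begin{lemma}\label{PATH}
Let $P$ be an induced path on four nodes in $H$ that lies in no module
other than $V$. Then all bijections with a defect inside $P$ belong to
one component of the swap graph.
\end{lemma}

\begin{proof}
First let $H=P=1234$. A graph on four nodes cannot contain both a
triangle and three independent nodes. Complementing both graphs
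changes no defects, and leaves $H$ a path. So we may assume that $H'$
has no triangle. Call $\varphi$ {\it good} if it has a defect inside
$\{1,2,3\}$.

The good bijections with a given value $\varphi(4)$ lie in one
component. Indeed, the other three nodes of $H'$ span at most two
edges. If they span none, then $12$ and $23$ can always be swapped. If
they span one, then the two bijections that map $13$ onto it are
joined to each other and, between them, to the other four. If they
span two, then the four good bijections form a cycle.

Next we link different values $a,b$ of $\varphi(4)$ by a swap between
good bijections. Let $c,d$ be the other nodes of $H'$, and put $a$ at
$4$. If $H'$ is connected, it suffices to treat adjacent $a,b$. If
$cd$ is an edge, put $b$ at $2$ and swap $24$; the defect $13$
persists. Otherwise put $b$ at $1$ and swap $14$; the defect $23$
persists. If $H'$ is disconnected, it suffices to treat $a,b$ in
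different components. Put $b$ at $3$ and swap $34$. If $cd$ is a
non-edge, the defect $12$ persists. Otherwise one of $c,d$ is adjacent
to neither $a$ nor $b$. We put it at $2$, and the defect $23$
persists.

Now suppose that $\varphi$ has a defect but is not good. If $24$ is a
defect, swapping it makes $12$ a defect, since $H'$ has no triangle.
Otherwise $\varphi(4)$ is not adjacent to $\varphi(2)$, and swapping
the defect $14$ or $34$ makes $12$ or $23$ a defect. This settles the
case $n=4$.

In general, the hypothesis lets us order $V$, starting with $P$, so
that every further node has both a neighbor and a non-neighbor among
the earlier ones. We use induction along this order. Let $v$ be the
last node. By induction, the bijections with a defect inside $P$ and a
given value $\varphi(v)$ lie in one component. Given distinct
$a,b\in V'$, choose $u$ with $H(uv)\ne H'(ab)$. It suffices to find
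$\varphi$ with $\varphi(v)=a$ and $\varphi(u)=b$ such that both
$\varphi$ and $\varphi\circ(uv)$ have a defect inside $P$. If
$u\notin P$, note that at most two of the $24$ arrangements of four
given nodes on $P$ are free of defects. If $u\in P$, consider the six
arrangements of three given nodes on $P-u$. Only the trivial
automorphism of $P$ fixes $u$, so at most one arrangement fails for
$\varphi$, and at most one for $\varphi\circ(uv)$.
\end{proof}

We can now prove Theorem~\ref{PARITY}.

\medskip

\begin{proof}
We use induction on $n$; the cases $n\le2$ are clear. Join two nodes
of $V$ if they form a defect of some member of $\KK$, and call the
components $V_1,\dots,V_r$ of this graph the {\it blocks} of $\KK$.
The sets $V_i'=\varphi(V_i)$ do not depend on $\varphi\in\KK$.

Suppose first that $r\ge2$. Let $uv$ be a defect of $\varphi\in\KK$,
and let $w$ lie in another block. Neither $\varphi$ nor
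$\varphi\circ(uv)$ has a defect between blocks, so
\[
H(uw)=H'(\varphi(u)\varphi(w))=H(vw).
\]
Thus the blocks are modules, and no bijection that maps each $V_i$
onto $V_i'$ has a defect between blocks. It follows that $\KK$ is a
product of components of the swap graphs of the pairs
$H[V_i],H'[V_i']$. All factors must be unbalanced. By induction there
are isomorphisms $H[V_i]\to H'[V_i']$, and their union has the
required properties.

If $r=1$, we only have to show that $H\cong H'$. There are two cases.

\smallskip

\noindent{\bf Case 1.} $H$ or its complement is disconnected.

We may assume that $H$ is. Let $y(v,v')$ be the sum of the signs of
those $\varphi\in\KK$ with $\varphi(v)=v'$. All row and column sums of
the matrix $y$ equal the same number $s\ne0$. The bijections counted
in $y(v,v')$ form a union of components of the swap graph of $H-v$ and
$H'-v'$. So $y(v,v')\ne0$ implies $H-v\cong H'-v'$, by induction. Fix
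a graph $F$, and let $I=\{v:H-v\cong F\}$ and
$I'=\{v':H'-v'\cong F\}$. The sum of $y$ over $I\times I'$ equals both
$s|I|$ and $s|I'|$. Hence $|I|=|I'|$, and (K) applies.

\smallskip

\noindent{\bf Case 2.} $H$ and its complement are connected.

Take the partition and the path $P$ given by (G). Call a bijection
{\it wild} if it has a defect between two parts. Since the parts are
modules, swapping a defect of a bijection that is not wild cannot make
it wild. We claim that the wild bijections form a single component.

By Lemma~\ref{PATH}, it suffices to move a defect $uv$ between two
parts into $P$. Complementing both graphs if necessary, we may assume
that $uv$ is an edge of $H$, so $\varphi(u)\varphi(v)$ is a non-edge.
Let $uw$ be an edge with $vw$ a non-edge. Then one swap suffices to
make $uw$ a defect: if $\varphi(v)\varphi(w)$ is a non-edge, swap
$uv$; otherwise $vw$ is a defect, and we swap it. By (G), such steps
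lead to a defect on an edge of $P$. This proves the claim.

The signs of all bijections add up to $0$, so there are at least two
unbalanced components. One of them contains no wild bijection, and
hence has at least two blocks. We have already seen that this implies
$H\cong H'$.
\end{proof}

\section{Proof of Theorem \ref{POTTS}}\label{PFPOTTS}

\subsection{Setup for the proof}

We may assume that $\Delta\ge1$. Put
$\theta=\min(\lambda,1/\lambda)<1$, with $\theta=0$ if $\lambda=0$. If
a transition from $x$ to $y$ changes the number of monochromatic edges
by $j$, then $S(x,y)^2=\theta^{|j|}$ (where $0^0=1$). We use the
standard fact that the proper $q$-colorings of a graph with maximum
degree at most $q-2$ are connected under changes at one node (see
\cite{Je}).

List the nodes of $G$ in breadth-first order $v_1=o,v_2,\dots,v_n$.
Let $U_0=\{o\}$, let $D_k$ be the set of neighbors of $v_k$ outside
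$U_{k-1}$, and let $U_k=U_{k-1}\cup D_k$. Thus $v_k\in U_{k-1}$ and
$U_n=V$. Two nodes in the same $D_k$ are {\it siblings}, and $v_k$ is
their {\it parent}. Each node has at most $\Delta-1$ siblings. A
coloring of $U_k$ is {\it tidy} if siblings have different colors.

A {\it $k$-frame} is an injective map $f$ from $U_k$ into $V$ or into
$V'$ that takes $o$ to the root, such that for every $i\le k$, the
neighbors of $f(v_i)$ outside $f(U_{i-1})$ are exactly the nodes of
$f(D_i)$. For a tidy coloring $c$ of $U_k$, let $B_k(c)$ be the set of
states $x\in\Omega\cup\Omega'$ such that $x\circ f=c$ for some
$k$-frame $f$. We call $f$ a frame of $x$.

\begin{lemma}\label{FRAME}
Let $c$ and $d$ be tidy colorings of $U_k$ that differ in at most one
node. If $x\in B_k(c)$ and $y\in B_k(d)$ are states on the same graph
that differ in at most one node, then any frame $f$ of $x$ equals any
frame $g$ of $y$.
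\end{lemma}

\begin{proof}
Suppose that $f=g$ on $U_{i-1}$. Then $f(D_i)=g(D_i)$, and $x$ and $y$
are injective on this set, with images $c(D_i)$ and $d(D_i)$. If $c=d$
on $D_i$, the images are equal, and so $x=y$ on this set. If $c$ and
$d$ differ at $w\in D_i$, the images differ by the replacement of
$c(w)$ with $d(w)$, and so $y$ arises from $x$ by giving $f(w)$ the
color $d(w)$. In both cases $y\circ f=d=y\circ g$ on $D_i$, whence
$f=g$ on $D_i$.
\end{proof}

In particular, the frame of $x\in B_k(c)$ is unique. If $c$ and $d$
differ exactly at $w$, then $B_k(c)$ and $B_k(d)$ are disjoint, and the
only possible transition from $x$ to $B_k(d)$ gives $f(w)$ the color
$d(w)$.

A {\it route} is a sequence $c=c_0,c_1,\dots,c_r$ of tidy colorings of
$U_k$ in which consecutive terms differ in one node. For $x\in B_k(c)$
with frame $f$, let $x_j$ arise from $x$ by recoloring $f(U_k)$
according to $c_j$. The {\it weight} of the route at $x$ is
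$\prod_jS(x_{j-1},x_j)^2$, or $0$ if some $x_j$ is not a state. If all
the sets $B_k(d)$ are visible, then repeated use of Lemma~\ref{TRIP}
shows that the weight of every route is visible on $B_k(c)$.

\subsection{Naming the nodes}

For $k<n$ and $x\in B_k(c)$ with frame $f$, let $a_\gamma(x)$ be the
number of neighbors of $f(v_{k+1})$ outside $f(U_k)$ that have color
$\gamma$.

\begin{lemma}\label{NAME}
All the sets $B_k(c)$ are visible, and so are the functions
$\min(a_\gamma,2)$ on them.
\end{lemma}

\begin{proof}
The sets $B_0(c)$ are visible by definition. If a tidy coloring $d$ of
$U_{k+1}$ extends $c$, then $B_{k+1}(d)$ is the subset of $B_k(c)$ on
which $a_\gamma=1$ for $\gamma\in d(D_{k+1})$ and $a_\gamma=0$
otherwise. So we may assume that all the sets $B_k(c)$ are visible,
and we have to prove the statement about $a_\gamma$. Put $u=v_{k+1}$.

Suppose that $\lambda>0$, so that all routes have positive weight.
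Given colors $\alpha\ne\beta$, take a route to a tidy coloring in
which $u$ has color $\alpha$ and no other node has color $\alpha$ or
$\beta$. One more step, giving $u$ the color $\beta$, multiplies the
weight by $\theta^{|a_\alpha-a_\beta|}$. So $|a_\alpha-a_\beta|$ is
visible. We have $a_\beta=0$ for at least $q-\Delta>q/2$ colors
$\beta$. Hence $a_\alpha$ is the most frequent value of
$|a_\alpha-a_\beta|$, and it is visible.

Suppose that $\lambda=0$. Then $a_\gamma=0$ if and only if some route
of positive weight ends with $u$ colored $\gamma$. The ``if'' part is
clear. Conversely, if $a_\gamma=0$, we remove the color $\gamma$ from
the nodes of $U_k$ one at a time, and then give it to $u$. The
removals are possible, since a node only has to avoid $\gamma$, the
colors of at most $\Delta$ neighbors, and the colors of at most
$\Delta-1$ siblings. So the set
$\Lambda(x)=\{\gamma:a_\gamma(x)>0\}$ has visible level sets.

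Fix a set $\Lambda$ of colors, $\alpha\in\Lambda$ and
$\beta\notin\Lambda$. Let $B$ and $C$ be the subsets of $B_k(c)$ on
which $\Lambda(x)$ equals $\Lambda$ and $\Lambda-\alpha+\beta$,
respectively. By Lemma~\ref{FRAME}, a transition from $B$ to $C$
preserves the frame. So it recolors a node which, among the neighbors
of $f(u)$ outside $f(U_k)$, is the only one of color $\alpha$ before
the step, and the only one of color $\beta$ after it. Thus
Lemma~\ref{TRIP} applies, and the set of states in $B$ with a neighbor
in $C$ is visible. A state $x\in B$ has this property for some $\beta$
if and only if $a_\alpha(x)=1$, because the new color only has to
avoid $\Lambda$ and the colors of at most $\Delta$ neighbors, and
$|\Lambda|\le\Delta$.
\end{proof}

Both graphs are connected, so an $n$-frame $f$ is a bijection onto $V$
or $V'$. For any such bijection, let $G_f$ be the graph on $V$
obtained by pulling back the edges along $f$.

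If $u$ and $w$ are not siblings, then $G_f(uw)$ is visible on
$B_n(c)$. Indeed, for $\lambda=0$, the pair $uw$ is a non-edge if and
only if some route of positive weight gives $u$ and $w$ the same color
(first remove this color from all nodes, as above). For $\lambda>0$,
take a route after which the colors of $u$ and $w$ each occur only
once, and then give $u$ the color of $w$. The last step multiplies the
weight by $\theta^{G_f(uw)}$.

Let $\Phi$ and $\Phi'$ be the sets of root-preserving bijections $f$
from $V$ onto $V$ and $V'$, respectively, for which $G_f$ agrees with
$G$ on all pairs that are not siblings. These are $n$-frames, since
$v_i$ has no sibling outside $U_{i-1}$. Let $G^+$ and $G^-$ arise from
$G$ by adding, respectively deleting, all edges between siblings, and
let $\CC$ be the set of proper $q$-colorings of $G^+$. We have proved
that for $c\in\CC$, the set
\[
B(c)=\{c\circ f^{-1}:~f\in\Phi\cup\Phi'\}
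\]
is visible. It consists of proper colorings, and we index them by
their frames. It contains $c$, so it meets $\Omega'$, and hence
$\Phi'\ne\emptyset$.

\subsection{Comparing siblings}

The edges between siblings are harder to see. To test one we give its
ends the same color, and after this we no longer know which end is
which. Here we use the matrix $Z$ of Lemma~\ref{INTERTWINE}. Define
\[
Y(f',f)=Z(c\circ f'^{-1},\,c\circ f^{-1})\qquad
(f\in\Phi,\ f'\in\Phi').
\]
This does not depend on $c\in\CC$. Indeed, if $c,d\in\CC$ differ in
one node, then $S_{B(c),B(d)}$ is the identity matrix in terms of
frames, and so Lemma~\ref{INTERTWINE} shows that $c$ and $d$ give the
same $Y$. Such changes connect $\CC$, since the degrees in $G^+$ are
at most $2\Delta-1\le q-2$.

The matrix $Z$ commutes with the indicator of $B(c)$, it maps $\psi$
to $\psi'$, and $\psi$ is constant on proper colorings. Therefore {\it
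the row sums of $Y$ are positive.}

\begin{lemma}\label{SIGN}
Suppose that $Y(f',f)\ne0$ and $G_f(uw)\ne G_{f'}(uw)$. Let
$\tau=(uw)$. Then $f'\tau\in\Phi'$ and $Y(f'\tau,f)=-Y(f',f)$.
\end{lemma}

\begin{proof}
The nodes $u,w$ must be siblings, say $u,w\in D_i$. We distinguish two
cases:

\smallskip

(a) some node $z$ is adjacent in $G^-$ to exactly one of them, say to
$w$;

(b) $u$ and $w$ have the same neighbors in $G^-$.

\smallskip

\noindent In case (a), $z$ is not adjacent to $u$ in $G^+$.

Take two colors $\alpha,\gamma$. Color $w$ with $\gamma$ and $u$ with
$\alpha$, and in case (a) color $z$ with $\alpha$ too. Extend this to
some $c\in\CC$ using only the other $q-2\ge2\Delta-1$ colors. This can
be done greedily in the order $v_n,\dots,v_1$, since in $G^+$ a node
has at most $2\Delta-2$ neighbors besides its parent. (This includes
the root, as the existence of siblings implies $\Delta\ge2$.)

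Let $C$ be the set of states in $B_{i-1}(c|_{U_{i-1}})$ with
$a_\gamma\ge2$, with $a_\delta=1$ for
$\delta\in c(D_i)\setminus\{\alpha,\gamma\}$, and with $a_\delta=0$
for all other colors $\delta$. This set is disjoint from $B(c)$, and
it is visible by Lemma~\ref{NAME}. We compute the element
$M=S_{B(c),C}\,S_{C,B(c)}$ of $\AA$.

Let $x=c\circ g^{-1}\in B(c)$. A transition from $x$ to $C$ preserves
the $(i-1)$-frame, by Lemma~\ref{FRAME}. So the only possible neighbor
of $x$ in $C$ is the coloring $y$ obtained by giving $g(u)$ the color
$\gamma$. The squared weight of this transition is
\[
N(g)=\theta^{G_g(uw)};
\]
when this is $0$, the coloring $y$ is not a state. The only possible
neighbors of $y$ in $B(c)$ are obtained by giving $g(u)$ or $g(w)$ the
color $\alpha$. These are $x$ and
$\tilde x=c\circ\tau\circ g^{-1}$.

In case (a), $\tilde x$ has the monochromatic edge $g(w)g(z)$, so it
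is not in $B(c)$. Then $M$ is diagonal with entries $N(g)$, and
Lemma~\ref{INTERTWINE} gives $Y(f',f)N(f)=N(f')Y(f',f)$. This
contradicts the hypotheses.

So we are in case (b). Then $\tau$ is an automorphism of $G^-$ and
$G^+$ that preserves the sets $D_j$. Hence $g\mapsto g\tau$ preserves
$\Phi$ and $\Phi'$, and $\tilde x$ is the state in $B(c)$ with frame
$g\tau$. Thus $M(g,g)=M(g,g\tau)=N(g)$, and the other entries of $M$
are $0$. Lemma~\ref{INTERTWINE} gives
\[
N(f)\bigl(Y(f',f)+Y(f',f\tau)\bigr)
=N(f')\bigl(Y(f',f)+Y(f'\tau,f)\bigr).
\]
Computing $Y$ from $c\circ\tau\in\CC$ instead of $c$, we see that
$Y(f',f\tau)=Y(f'\tau,f)$. Since $N(f)\ne N(f')$, the lemma follows.
\end{proof}

\subsection{Completing the proof}

The entries of $Y$ have positive sum, so we can fix $f\in\Phi$ with
$\sum_{f'}Y(f',f)\ne0$. Consider the swap graph of $G_f$ and $G'$. By
Lemma~\ref{SIGN}, the bijections $f'\in\Phi'$ with $Y(f',f)\ne0$ form
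a union of its components, and on each of these $Y(\cdot,f)$ is a
constant multiple of the sign. So one of these components is
unbalanced. All defects of its members are pairs of siblings, and so
none contains $o$. Theorem~\ref{PARITY} gives an isomorphism from
$(G_f,o)$ to $(G',o')$. Since $f$ is an isomorphism from $(G_f,o)$ to
$(G,o)$, this proves Theorem~\ref{POTTS}.

\section{Proof of Theorem \ref{PHI}}

\subsection{Setup for the proof}

For diffusions, commutators take the place of round trips. The idea of
commuting the generator with the observation comes from the estimation
algebras of nonlinear filtering \cite{HM}.

Let $h_u=p(x_u)+(Qx)_u$ and $D_u=\partial_u-h_u/2$. The operators
$D_u$ commute, because $Q$ is symmetric. The generator is
\[
L=\sum_u(\partial_u^2-h_u\partial_u)=\sum_u(D_u^2-W_u),\qquad
W_u=\tfrac14h_u^2-\tfrac12\partial_uh_u.
\]
Apart from constants, $W=\sum_uW_u$ equals
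\begin{equation}\label{W}
\sum_uw(x_u)+\frac12\sum_up(x_u)(Qx)_u+\frac14\sum_u(Qx)_u^2,
\end{equation}
where $w=p^2/4-(dp/dt)/2$. If $c$ is the leading coefficient of $p$,
then the leading term of $w(t)$ is $c^2t^{2k}/4$. The other two sums
have degree at most $k+1\le2k-2$. On an infinite graph $W$ is a formal
sum, but each variable occurs in only finitely many terms, so the
expressions derived from it below are polynomials.

All formulas are read on both graphs at once. By ``const'' we mean a
function that is constant on $\Omega$ and on $\Omega'$, possibly with
different values; it commutes with all our operators. For a finitely
supported vector $a$ on $V\cup V'$, put $D_a=\sum a_uD_u$ and
$\partial_a=\sum a_u\partial_u$. For polynomials $f,g$ we have
\begin{align}
[L,f]&=2\sum_u(\partial_uf)D_u+\sum_u\partial_u^2f,&
[[L,f],g]&=2\nabla f\cdot\nabla g,\label{COM1}\\
[D_a,f]&=\partial_af,&[D_a,L]&=-\partial_aW.\label{COM2}
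\end{align}
Call $a$ {\it accessible} if $D_a\in\AA$. By (\ref{COM1}), $a$ is
accessible if $a\cdot x+{\rm const}$ is visible. By (\ref{COM2}), all
derivatives of positive order of $W$ in accessible directions are
visible, and so are those of visible polynomials.

Let $U$ be the set of nodes of both graphs within distance $r$ of the
root. We prove by induction on $r$ that $\one_U$ is accessible, and
along the way that the two balls are isomorphic. For $r=0$, the vector
$\one_U$ is accessible because the spin at the root is visible.

\subsection{Recovering a ball}

Suppose that $\one_U$ is accessible, and put
$\partial=\partial_{\one_U}$. By (\ref{W}),
\[
\partial^{2k-2}W=\sum_{u\in U}(\alpha x_u^2+\beta x_u)+{\rm const},
\]
where $\alpha\ne0$ and $\beta$ depend only on $p$. Commuting this with
$L$, we find that $\AA$ contains an operator
$T=\sum_{u\in U}x_uD_u+{\rm const}$. Let
$\EE=\sum_{u\in U}x_u\partial_u$. Then $[T,f]=\EE f$ and
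$[T,L]=-2\sum_{u\in U}D_u^2-\EE W$. Hence
\[
[T,[T,L]]+2[T,L]=-(\EE^2+2\EE)W=-\sum_{j\ge1}j(j+2)W^{(j)},
\]
where $W^{(j)}$ is the part of $W$ of degree exactly $j$ in the
variables $x_u$ $(u\in U)$. Applying polynomials in $\EE$, we see that
every $W^{(j)}$ with $j\ge1$ is visible.

Let $s_j=\sum_{u\in U}x_u^j$. Since $W^{(2k)}=c^2s_{2k}/4$, repeated
application of $\partial$ shows that $s_0,\dots,s_{2k}$ are visible.
The identity $\nabla s_j\cdot\nabla s_3=3js_{j+1}$ then shows that all
$s_j$ are visible. Lemma~\ref{TRANSFER}, applied to $s_0$, shows that
the two balls have the same number $N$ of nodes. Furthermore,
$W^{(k+1)}$ is a multiple of $s_{k+1}$ plus
$(c/2)\sum_{u,v\in U}Q_{uv}x_u^kx_v$. So the polynomial
\[
x_o+\sum_{u,v\in U}Q_{uv}x_u^kx_v
\]
is visible. Let $F$ and $F'$ be its two parts. Number the nodes of
each ball by $1,\dots,N$. By the theorem on symmetric polynomials,
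there is a real polynomial $R$ such that
\[
\prod_{\sigma\in S_N}\bigl(t-F(x_{\sigma(1)},\dots,x_{\sigma(N)})\bigr)
=R(t,s_1,\dots,s_N).
\]
If we substitute the visible polynomial above for $t$, we get a
visible polynomial that vanishes on $\Omega$. Hence it vanishes on
$\Omega'$, and so $F'=F(x_{\sigma(1)},\dots,x_{\sigma(N)})$ for some
$\sigma$. The monomials $x_o$ and $x_u^kx_v$ are all different. So
$\sigma$ gives an isomorphism between the balls that preserves the
root and the entries of the matrices.

\subsection{Completing the proof}

It remains to reach the next layer. By (\ref{W}),
\[
\partial^kW^{(k)}=\frac{c\,k!}2\sum_{v\notin U}
\Bigl(\sum_{u\in U}Q_{uv}\Bigr)x_v+{\rm const}.
\]
By the sign condition on $Q$, this gives an accessible vector $b\ge0$
whose support is exactly the set of nodes at distance $r+1$. If $a$ is
accessible, then
\[
\partial_b^{2k-2}\partial_aW=\frac{c^2(2k)!}4\sum_ub_u^{2k-2}a_ux_u
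+{\rm const}
\]
is visible, and so the entrywise product $b^{2k-2}a$ is accessible.
Hence $b\,\rho(b^{2k-2})$ is accessible for every polynomial $\rho$.
Choose $\rho$ so that $\rho(t^{2k-2})=1/t$ for each of the finitely
many positive entries $t$ of $b$. Then this vector is the indicator of
the next layer, and the induction is complete.

For each radius we have a nonempty finite set of isomorphisms between
the two rooted weighted balls, and these restrict to isomorphisms of
the smaller balls. K\H{o}nig's lemma gives an isomorphism of the whole
graphs. This proves Theorem~\ref{PHI}.

\section{Proof of Theorem \ref{INTER}}\label{PFINTER}

\subsection{Deciding pairs}

Every label appears at the root, so $|V|=|V'|$. We regard a state as a
bijection $x$ from the labels to the nodes. A transition leads from
$x$ to $x\circ(ab)$, where $x(a)$ and $x(b)$ are adjacent.

A {\it sketch} $K$ consists of a distinguished label and a function
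from the pairs of labels to $\{0,1,?\}$. Pairs with value $?$ are {\it
open}. For a permutation $\sigma$ of the labels, let $K\sigma$ be the
sketch obtained by pulling back $K$ along $\sigma$. An open pair $ab$
is {\it decidable} if, for $\sigma=(ab)$, we have $K\tau\ne K\sigma$
whenever $\tau$ is the identity or a transposition other than
$\sigma$.

We assign sketches $K_0(x),K_1(x),\dots$ to each state $x$. In
$K_0(x)$ the label at the root is distinguished, and all pairs are
open. To get $K_{j+1}(x)$, give every decidable pair $ab$ of $K_j(x)$
the value $1$ if $x(a)$ and $x(b)$ are adjacent, and $0$ otherwise.
Clearly $K_j(x\circ\sigma)=K_j(x)\sigma$.

The level sets of each $K_j$ are visible. This is clear for $j=0$.
Suppose that it holds for $j$, let $ab$ be decidable in $K$, and put
$\sigma=(ab)$. The sets $B=\{K_j=K\}$ and $C=\{K_j=K\sigma\}$ are
disjoint, and every transition between them exchanges $a$ and $b$. By
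Lemma~\ref{TRIP}, the adjacency of $x(a)$ and $x(b)$ is visible on
$B$. This gives the assertion for $j+1$.

Take $j$ so large that no sketch changes any more. Let $x\in\Omega$
and $K=K_j(x)$. The level set of $K$ contains some $x'\in\Omega'$. The
bijection $x'\circ x^{-1}$ preserves the root, and the adjacency of
all pairs that are not open in $K$.

\subsection{Completing the proof}

Identify the labels with $V$ by means of $x$. We have to show that the
open pairs of $K$ are concealed.

No open pair $ab$ is decidable, so $K$ has an automorphism
$\tau\circ(ab)$, where $\tau$ is the identity or another
transposition. If this is a $3$-cycle, then $(ab)$ is also an
automorphism. So in all cases $K$ has an automorphism $g_{ab}$ of the
form $(ab)$ or $(ab)(cd)$, with $a,b,c,d$ distinct. In particular, no
open pair contains $o$.

Let $X$ be a component of the graph of open pairs, with $s=|X|\ge2$.
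It is preserved by $g_{ab}$ for every open pair $ab$ in $X$. For
$z\notin X$, the set $N(z)$ of neighbors of $z$ in $X$ is recorded in
$K$. Let $Y$ be the set of nodes $z\notin X$ with
$N(z)\ne\emptyset,X$. If $Y$ is empty, then $X$ is a module. We show
that otherwise $(X,Y)$ is a ladder.

Say that $z\in Y$ {\it splits} an open pair $ab$ in $X$ if $N(z)$
contains exactly one of $a,b$. Since $Y\ne\emptyset$, some open pair
is split. If $z$ splits $ab$, then $g_{ab}$ must move $z$. So
$g_{ab}=(ab)(zz')$ with $z'\in Y$, the sets $N(z)$ and $N(z')$ differ
exactly in $a$ and $b$, and $z,z'$ are the only nodes that split $ab$.
If $be$ is another open pair, then $N(z)$ and $N(z')$ differ at $b$
and agree at $e$, so one of $z,z'$ splits $be$. Since $X$ is
connected, every open pair in $X$ is split, by exactly two nodes.

Thus the group $\Gamma$ generated by these $g_{ab}$ induces the full
symmetric group on $X$, and it fixes every node outside $X\cup Y$. The
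family of sets $N(z)$ $(z\in Y)$, with multiplicities, is invariant
under $\Gamma$. If it contains a set of size $i$, then it contains all
of them, and $2\binom{s-2}{i-1}$ of these split a given pair. So the
family consists either of all singletons or of all their complements,
each taken once. This gives the perfect matching between $X$ and $Y$.
It also shows that $\Gamma$ is transitive on $Y$, so $o\notin Y$.

Let $t\notin X\cup Y$. By transitivity, all pairs $ty$ $(y\in Y)$ have
the same value in $K$. Suppose that they are open. The involution
$g_{ty}$ moves at most two nodes besides $t$ and $y$, so it cannot
exchange $X$ with another component, and hence it preserves $X$. But
then it maps $N(y)$ onto $N(t)$, contradicting $t\notin Y$. So $t$ is
adjacent to all or none of $Y$, and $(X,Y)$ is a ladder.

Finally, the two nodes of a concealed pair have the same distance from
$o$. Indeed, after we delete the edges inside the module, or inside
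both sides of the ladder, this holds by symmetry, and putting these
edges back changes no distance from $o$. So if $G$ is bipartite, its
concealed pairs are non-edges, and adding any of them creates an odd
cycle. If $G'$ is bipartite too, our bijection is therefore an
isomorphism. This proves Theorem~\ref{INTER}.

\section{Concluding remarks}

\noindent{\bf 1.} The coloring chain in \cite{BL} runs in discrete
time, with one uniformly random proposal in each step.
Theorem~\ref{POTTS} holds for this version as well.
Lemma~\ref{TRANSFER} is then immediate with $L/(q|V|)$ in place of $L$
on $\Omega$, and with $L/(q|V'|)$ on $\Omega'$. Lemma~\ref{TRIP},
applied to two colors of the root, gives a visible function whose
maxima on the two state spaces are $(q|V|)^{-2}$ and $(q|V'|)^{-2}$.
So $|V|=|V'|$, and the rest of the proof is unchanged.

\medskip

\noindent{\bf 2.} Given an upper bound on the number of nodes, there
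are only finitely many candidates in Theorem~\ref{POTTS}. By the
ergodic theorem, a sufficiently long finite observation then
identifies the graph with probability as close to $1$ as we wish. But
polynomial time is not enough, even for the two parameters asked about
in \cite{BL}.

\begin{example}
Let $G$ be the path $1,2,\dots,n$ with root $1$, where $n\ge5$, and
let $G'$ have one more edge, joining $n-2$ and $n$. These graphs
differ in chromatic number and in maximum degree. Let $\lambda=0$ and
$q\ge7$. Run both chains with the same proposals, starting from a
stationary distribution of the coupled chain. Let $p_i$ be the
probability that they disagree at $i$, and put $p_0=0$.

If they disagree at $\delta$ neighbors of a node $i\le n-3$, then a
disagreement at $i$ is created at rate at most $2\delta$, and removed
at rate at least $q-2-\delta$. Stationarity gives
$(q-2)p_i\le2(p_{i-1}+p_{i+1})$, and so $p_i\le p_{i+1}/2$ by
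induction. Hence the probability that the two observations differ
anywhere in $[0,T]$ is at most
\[
p_1+2Tp_2\le(1+4T)\,2^{3-n}.
\]
\end{example}

\medskip

\noindent{\bf 3.} The following questions remain open.

\begin{itemize}
\item Does one spin of the Ising model with equal couplings determine
the whole graph? We have only obtained the invariants given by
Proposition~\ref{ISING}. Two spin values are too few to name the
neighbors of a node as in Section~\ref{PFPOTTS}.

\item Does Theorem~\ref{POTTS} hold for proper colorings whenever
$q\ge\Delta+2$?

\item Exactly which changes inside a ladder leave the observed
interchange process unchanged? How many labeled particles are needed
to determine a graph without concealed pairs?

\item Is there a singly exponential upper bound on the observation
time in Theorems~\ref{POTTS} and \ref{INTER}?
\end{itemize}

\end{document}
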